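\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\un}{{\mathbf 1}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ma}{{\mathfrak a}}
\newcommand{\mb}{{\mathfrak b}}
\newcommand{\mn}{{\mathfrak n}}

\begin{document}

\title{Free cumulants of all orders and half-shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ebrahimi-Fard and Patras showed that free cumulants form the infinitesimal character solving a linear half-shuffle fixed point equation in a Hopf algebra of words. Their theorem concerns the first order of free probability, which describes the limit of a single trace of large random matrices.

We extend it to the free cumulants of every order and every genus, complex as well as real, in any number of variables. We construct an unshuffle Hopf algebra of surfaces on which all the moments form one character. The half-shuffle logarithm of this character consists of the cumulants and of one constant term. We prove that a constant term cannot be avoided from the second order on. We also classify the convolution kernels whose moment-cumulant relation is linearized in this way. In genus zero, the relation of Collins, Mingo, \'Sniady and Speicher is the only one among them that extends the relation given by non-crossing partitions.
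\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sect:intro}

Voiculescu's free probability describes the expectation of a trace of large invariant random matrices, and Speicher's free cumulants are its main combinatorial tool \cite{NS}. Joint fluctuations of $c$ traces are governed by the free cumulants of order $c$ of Collins, Mingo, \'Sniady and Speicher \cite{CMSS}. Borot, Charbonnier, Garcia-Failde, Leid and Shadrin \cite{BCGLS} added a genus, which accounts for the whole expansion in the size of the matrices. These works deal with unitary invariance, the \emph{complex case}. For orthogonal invariance, the \emph{real case}, see \cite{CC,Red}.

In \cite{EP}, K.~Ebrahimi-Fard and F.~Patras equipped the double tensor algebra $\overline T(T(A))$ over a non-commutative probability space with a coproduct that splits into two halves. The moments define a character $\Phi$, and their main theorem identifies the first order free cumulants with the infinitesimal character $\kappa$ such that
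\begin{equation}\label{eq:EP}
 \Phi=e+\kappa\prec\Phi .
\end{equation}
The method now covers Boolean and monotone cumulants \cite{EP2,EP3}, as well as infinitesimal \cite{CEP}, conditional \cite{CE}, operator-valued \cite{Gil} and two-faced \cite{DGG} variants. It has been lifted to partitions \cite{EFKP}, and Gao and Li \cite{GL} recently placed classical cumulants in the same Hopf algebra. As far as we know, it has not been extended to free cumulants of order two or more.

In this article we treat all orders and all genera, in the complex and the real case at once. We construct a connected graded unshuffle Hopf algebra $\cH$ which does not depend on the distribution. The moments of all orders define a character $\Phi$ of $\cH$, and our main result, Theorem~\ref{thm:main}, reads
\begin{equation}\label{eq:intro}
 \Phi=e+(\kappa+\kappa^\bullet+\omega)\prec\Phi .
\end{equation}
Here $\kappa$ is the infinitesimal character formed by the free cumulants, $\kappa^\bullet$ is a rooted copy of it, and $\omega$ is a constant, the indicator function of a transposition. No traciality is needed. The algebra $\overline T(T(A))$ is a Hopf subalgebra of a quotient of $\cH$, and on it we recover \eqref{eq:EP} (Theorem~\ref{thm:first}).

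One would first hope for \eqref{eq:EP} itself, with no constant term. This is impossible already at the second order, in any unshuffle coalgebra (Proposition~\ref{prop:nogo}). The constant does disappear if the cumulants are replaced by an explicit linear transform of them (Corollary~\ref{cor:psi}). Theorem~\ref{thm:converse} is a converse to the main result. It lists all the convolution kernels for which the half-shuffle logarithm of the moments is an affine function of the cumulants.

Several ingredients come from earlier work. The product of surfaced permutations and the zeta function are those of \cite{CMSS,BCGLS}. Letting the two factors of a product have different supports is the idea behind the partial permutations of Ivanov and Kerov \cite{IK}. Lemma~\ref{lem:zeta} is a half-shuffle form of Jucys' factorization \cite{Ju} and of its orthogonal analog \cite{ZJ}. Lemma~\ref{lem:cocycle} belongs to the shuffle calculus of \cite{EP3}.

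\medskip

Throughout, $k$ is a field of characteristic zero and $A$ is a nonzero $k$-vector space of random variables, called letters. A product on $A$ plays no role in the proofs. Identity maps are written $I$.

\section{Shuffle algebras}
\label{sect:shuffle}

We recall what we need from \cite{Foissy,EP}. A counital \emph{unshuffle coalgebra} is a coaugmented coalgebra $\overline C=C\oplus k\un$ whose reduced coproduct splits on $C$ as $\bar\Delta=\Delta_\prec+\Delta_\succ$, with
\begin{align}
 (\Delta_\prec\otimes I)\circ\Delta_\prec&=(I\otimes\bar\Delta)\circ\Delta_\prec,\label{C1}\\
 (\Delta_\succ\otimes I)\circ\Delta_\prec&=(I\otimes\Delta_\prec)\circ\Delta_\succ,\label{C2}\\
 (\bar\Delta\otimes I)\circ\Delta_\succ&=(I\otimes\Delta_\succ)\circ\Delta_\succ.\label{C3}
\end{align}
Put $\Delta^+_\prec(d)=\Delta_\prec(d)+d\otimes\un$ and $\Delta^+_\succ(d)=\Delta_\succ(d)+\un\otimes d$. A bialgebra with such a splitting is an \emph{unshuffle bialgebra} if, for $d,d'\in C$,
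\begin{equation}\label{eq:compat}
 \Delta^+_\prec(dd')=\Delta^+_\prec(d)\Delta(d'),\qquad
 \Delta^+_\succ(dd')=\Delta^+_\succ(d)\Delta(d').
\end{equation}

Let $*$ be the convolution of linear forms on $\overline C$, and let $e$ be the counit. For a form $f$ with $f(\un)=0$ and an arbitrary form $G$, the half-shuffle products are the forms that vanish on $\un$ and are given on $C$ by
$$
 f\prec G:=(f\otimes G)\circ\Delta^+_\prec,\qquad G\succ f:=(G\otimes f)\circ\Delta^+_\succ .
$$
Thus $f\prec e=f=e\succ f$, and \eqref{C1}--\eqref{C3} become
\begin{gather*}
 (f\prec G)\prec G'=f\prec(G*G'),\qquad (G\succ f)\prec G'=G\succ(f\prec G'),\\
 G\succ(G'\succ f)=(G*G')\succ f .
\end{gather*}

Assume that $\overline C$ is connected graded. A form $G$ with $G(\un)=1$, called unital, is then invertible for $*$. The equation $G=e+f\prec G$ has the unique solution
$$
 f=\log^\prec G:=(G-e)\prec G^{-1}.
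$$
Conversely, $f$ determines $G=:\exp^\prec f$ by induction on the degree.

\begin{lem}\label{lem:cocycle}
For unital forms $G$ and $G'$,
$$
 \log^\prec(G*G')=\log^\prec G+G\succ(\log^\prec G')\prec G^{-1}.
$$
\end{lem}

\begin{proof}
Let $f$ and $f'$ be the logarithms of $G$ and $G'$. Then
\begin{align*}
 G*G'-e&=(G-e)\prec G'+G\succ(G'-e)\\
 &=(f\prec G)\prec G'+(G\succ f')\prec G'\\
 &=\bigl(f+G\succ f'\prec G^{-1}\bigr)\prec(G*G'). \qedhere
\end{align*}
\end{proof}

\section{Unshuffling surfaces}
\label{sect:Hopf}

Let $D$ be a finite set of integers, called \emph{legs}. In the real case, a \emph{matching} is any partition of $D$ into pairs. In the complex case each leg carries a sign, and a matching must pair legs of opposite signs. This is the only difference between the two cases. We write $\ma p$ for the partner of $p$ in the matching $\ma$. The union of two matchings decomposes into alternating cycles, and a cycle with $2j$ legs is said to have size $j$.

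\begin{defn}
An \emph{arrow} $x:\ma\to\mb$ on $D$ consists of two matchings $\ma,\mb$, of a partition of $D$ into \emph{blocks} that are unions of cycles of $\ma\cup\mb$, and of an integer $h\ge0$ for each block, its \emph{genus}. A block with $2m$ legs and $c$ cycles has \emph{length} $m+c-2+h$. The length $\ell(x)$ is the sum of the lengths of the blocks.

The \emph{composite} $yz:\ma\to\mb$ of $y:\ma\to\mn$ and $z:\mn\to\mb$ has as partition the join of the two partitions. The length of each of its blocks is the sum of the lengths of the blocks of $y$ and of $z$ contained in it.
\end{defn}

We must check that the composite has nonnegative genera. Represent a block by a connected compact surface, possibly non-orientable, with $c$ boundary circles and Euler characteristic $\chi=2-c-h$. The legs divide the circles into arcs, which are alternately pairs of the two matchings. The length is $m-\chi$. Glue the surfaces of $y$ and $z$ along the arcs of $\mn$. The components of the result are the blocks of the join, and its boundary circles are the cycles of $\ma\cup\mb$. Gluing along $m$ arcs lowers the Euler characteristic by $m$, so $m-\chi$ is additive. A connected surface with $c$ boundary circles has $\chi\le2-c$, which proves the claim. Applying it to factors of genus zero, we also see that the genus of a block of $yz$ is at least the sum of the genera of the blocks it contains. Composition is clearly associative.

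A leg is \emph{idle} in $x$ if its block has length zero, that is, if this block is a single pair of genus zero. The identity arrows are those in which all legs are idle. By additivity of lengths,
\begin{equation}\label{eq:idle}
 \text{a leg is idle in $yz$ if and only if it is idle in both $y$ and $z$.}
\end{equation}
We write $\langle\ma,\mb\rangle$ for the \emph{minimal} arrow from $\ma$ to $\mb$, whose blocks are the cycles, with genus zero. Its length is $|D|/2$ minus the number of cycles.

In the complex case, view matchings as bijections from the positive to the negative legs. An arrow then gives the permutation $\ma^{-1}\mb$ of the positive legs, a partition coarser than its cycles, and a number $h/2$ for each block. This is a surfaced permutation in the sense of \cite{BCGLS}, with half-integer genera allowed, and composition is their product.

\begin{defn}
A \emph{diagram} $d=(w,x)$ consists of an arrow $x:\ma\to\mb$, a set $E$ of pairs of $\ma$, and a family $w$ of letters of $A$ placed on the pairs of $E$. The other pairs of $\ma$ are the \emph{bars} of $d$, and the pairs of $\mb$ are its \emph{edges}. Idle bars are always erased. Two diagrams are identified if they differ by an increasing bijection of the legs, preserving the signs in the complex case.
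\end{defn}

Let $\cH$ be the vector space spanned by diagrams, taken multilinear in the letters. The product $dd'$ is the disjoint union, with the legs of $d'$ placed after those of $d$. The unit $\un$ is the empty diagram, and the degree of $(w,x)$ is $|E|+\ell(x)$. A diagram is \emph{connected} if it has exactly one block. We write $d_U$ for the restriction of $d$ to a union $U$ of blocks.

\begin{defn}\label{def:coproduct}
The coproduct of $\cH$ is
\begin{equation}\label{eq:coproduct}
 \Delta(w,x):=\sum\,(w_S,y)\otimes(w_{E-S},z),
\end{equation}
where the sum runs over the subsets $S\subseteq E$ and the factorizations $x=yz$ such that the pairs of $E-S$ are idle in $y$.

Let $p$ be the first leg of a nonempty diagram. If $p$ belongs to a letter, its \emph{owner} in a term of \eqref{eq:coproduct} is the factor that receives this letter. If $p$ belongs to a bar, its owner is the last factor in which it is not idle. We let $\Delta^+_\prec$, respectively $\Delta^+_\succ$, be the sum of the terms in which the owner is the left, respectively the right factor.
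\end{defn}

The sum is finite because lengths are additive. The pairs of $E-S$ belong to the source of $z$, so the right factor makes sense, and they are erased from the left factor. Geometrically, the surface is cut along some arcs. These become the edges of the left factor and the bars of the right factor. Note that every bar of the left factor is a bar of $d$.

\begin{thm}\label{thm:Hopf}
The algebra $\cH$ is a connected graded Hopf algebra, and the above splitting makes it an unshuffle bialgebra.
\end{thm}

\begin{proof}
The product and the coproduct preserve the degree, and $\un$ is the only diagram of degree zero. The terms with an empty factor are $d\otimes\un$, which lies in $\Delta^+_\prec(d)$, and $\un\otimes d$, which lies in $\Delta^+_\succ(d)$.

By \eqref{eq:idle}, erasing idle bars does not affect factorizations. Again by \eqref{eq:idle}, both $(\Delta\otimes I)\Delta(w,x)$ and $(I\otimes\Delta)\Delta(w,x)$ are equal to
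\begin{equation}\label{eq:triple}
 \sum\,(w_{E_1},x_1)\otimes(w_{E_2},x_2)\otimes(w_{E_3},x_3),
\end{equation}
where $E=E_1\sqcup E_2\sqcup E_3$, $x=x_1x_2x_3$, and the pairs of $E_j$ are idle in $x_i$ whenever $i<j$. Hence $\Delta$ is coassociative.

Define the owner of $p$ in \eqref{eq:triple} by the same rule as before, and merge two adjacent factors. By \eqref{eq:idle}, the merged factor owns $p$ exactly when one of its two parts does. In that case $p$ is the first leg of the merged factor. It belongs there to a letter or to a bar according as it does in $d$, so splitting this factor again gives back the same owner. Now keep the terms of \eqref{eq:triple} with three nonempty factors. Both sides of \eqref{C1} are the sum of those owned by the first factor. Likewise \eqref{C2} corresponds to the second factor and \eqref{C3} to the third.

Finally, in a factorization $x=yz$ each block of $y$ or $z$ lies in a block of $x$. So a term of $\Delta(d)$ amounts to an independent choice of a term of $\Delta(d_U)$ for each block $U$. It follows that $\Delta$ is multiplicative. Since the first leg of $dd'$ is that of $d$, we also get \eqref{eq:compat}. A connected graded bialgebra has an antipode.
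\end{proof}

\section{Convolution and characters}
\label{sect:char}

A unital form $G$ on $\cH$ will be called \emph{multiplicative} if $G(d)=\prod_UG(d_U)$, the product being over the blocks of $d$. Such a form is a character. By the last paragraph of the previous proof, the convolution of two multiplicative forms is multiplicative. A form supported on connected diagrams is an infinitesimal character. The next statement refines, for $\cH$, the correspondence between characters and infinitesimal characters of \cite[Sect.~4]{EP}.

\begin{prop}\label{prop:char}
A unital form $G$ is multiplicative if and only if $\log^\prec G$ is supported on connected diagrams. In that case, $\log^\prec G$ is the only form $f$ supported on connected diagrams such that $G=f\prec G$ holds on connected diagrams.
\end{prop}

\begin{proof}
Put $f=\log^\prec G$, and assume that in degrees less than $n$ the form $G$ is multiplicative and $f$ is supported on connected diagrams. Let $d$ be a disconnected diagram of degree $n$, and let $U$ be the block of its first leg. Apart from $f(d)$, the nonzero terms of $(f\prec G)(d)$ have a connected left factor that contains the first leg and therefore lies in $U$. Hence
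$$
 G(d)=f(d)+(f\prec G)(d_U)\,G(d_{D-U})=f(d)+G(d_U)\,G(d_{D-U}).
$$
So $G$ is multiplicative at $d$ if and only if $f(d)=0$, and both implications follow by induction. For uniqueness, let $\delta$ be the difference of two solutions. If $d$ has minimal degree in the support of $\delta$, then $0=(\delta\prec G)(d)=\delta(d)$, a contradiction.
\end{proof}

Call a form \emph{bar-free} if it vanishes on all diagrams having a bar, and \emph{letter-free} if it vanishes on all diagrams having a letter. A diagram with a bar, or with a letter, has one in some factor of each term of its coproduct. Both classes of forms are therefore stable under $*$, $\prec$, $\succ$ and inversion.

If the right factor of a term of $\Delta(d)$ has no bar, all its legs are idle in $y$, so it is a union of blocks of $d$. Consequently, for a unital bar-free form $G$,
\begin{equation}\label{eq:barfree}
 (f\prec G)(d)=f(d)\qquad\text{for connected $d$.}
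\end{equation}
Let $\kappa$ be a bar-free form supported on connected diagrams, and let $\cK$ be the multiplicative form that agrees with $\kappa$ on connected diagrams. Proposition~\ref{prop:char} and \eqref{eq:barfree} give $\log^\prec\cK=\kappa$.

\begin{lem}\label{lem:kernel}
Let $\xi$ be a letter-free multiplicative form and $\nu=\log^\prec\xi$. Then $\log^\prec(\cK*\xi)$ is supported on connected diagrams, where it is equal to $\kappa+\cK\succ\nu$.
\end{lem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:char}. By Lemma~\ref{lem:cocycle} the logarithm is $\kappa+(\cK\succ\nu)\prec\cK^{-1}$, and \eqref{eq:barfree} applies to $\cK^{-1}$.
\end{proof}

The \emph{zeta function} $\zeta$ is the letter-free multiplicative form that takes the value $1$ on the diagrams without letters whose arrow is minimal, and $0$ on all other diagrams. A \emph{switch} is a diagram without letters that consists of one cycle of size two, with genus zero. In the complex case it is a transposition. Let $\omega$ be the form equal to $1$ on switches and to $0$ on all other diagrams.

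\begin{lem}\label{lem:zeta}
We have $\zeta=e+\omega\prec\zeta$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:char} it is enough to evaluate both sides on a connected diagram without letters. Let $x:\ma\to\mb$ be its arrow and $p$ its first leg. A nonzero term of $\omega\prec\zeta$ is a factorization $x=yz$ through a matching $\mn$, in which $y$ is a switch containing $p$, and $z=\langle\mn,\mb\rangle$ has $p$ idle. Thus $\{p,\mb p\}\in\mn$. This forces $\ma p\ne\mb p$, and $\mn$ is obtained from $\ma$ by the replacement
\begin{equation}\label{eq:switch}
 \{p,\ma p\},\ \{\mb p,\ma\mb p\}\quad\longmapsto\quad\{p,\mb p\},\ \{\ma p,\ma\mb p\},
\end{equation}
which respects the signs. The cycles of $\mn\cup\mb$ are those of $\ma\cup\mb$, except that the pair $\{p,\mb p\}$ has been split off its cycle. The switch joins it back and adds one to the length, so $yz=\langle\ma,\mb\rangle$. Hence there is no term unless $x$ is minimal. If $x$ is minimal, then $\ma p\neq\mb p$ since $p$ is not idle, and there is exactly one term.
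\end{proof}

\section{Higher order free cumulants as infinitesimal characters}
\label{sect:main}

We first recall where the moment-cumulant relation comes from. Take $N\times N$ random matrices whose joint law is invariant under unitary or orthogonal conjugation. A connected diagram without bars, having $c$ cycles, describes $c$ traces of products of matrices. In the real case, a letter which is read backwards is transposed. In the usual models the joint classical cumulant of these traces has an expansion $\sum_hN^{2-c-h}\varphi_h$, and $\varphi_h$ is the moment of order $c$ and genus $h$. By invariance, the classical cumulants of the matrix entries are linear combinations of matchings of the indices. Their coefficients are expanded in the same way, with weights $N^{-\ell}$. Summing over the indices produces a factor $N$ for each closed loop, and leads to the following definition.

\begin{defn}\label{def:cumulants}
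A \emph{distribution} is any bar-free form $\varphi$ supported on connected diagrams. Its \emph{free cumulants} are the values of the bar-free form $\kappa$, supported on connected diagrams, whose multiplicative extension $\cK$ satisfies
\begin{equation}\label{eq:MC}
 \varphi(w,x)=\sum_{x=yz,\ z\ \mathrm{minimal}}\cK(w,y)
\end{equation}
for all connected diagrams $(w,x)$ without bars.
\end{defn}

The term $y=x$ is $\kappa(w,x)$, and the other terms have smaller degree. So \eqref{eq:MC} defines a bijection between $\varphi$ and $\kappa$.

In the complex case, call $\varphi$ tracial if it depends only on the genus and on the cyclic words read along the cycles. Then \eqref{eq:MC} is the convolution with the zeta function of surfaced permutations, which defines the free cumulants of all orders and genera in \cite{BCGLS}. If $x$ has genus zero, so do $y$ and $z$, and \eqref{eq:MC} is the relation on partitioned permutations of \cite{CMSS}. In the real case we take \eqref{eq:MC} as the definition; compare with the orthogonal cumulants of \cite{CC,Red}.

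We now turn $\varphi$ into a character. Let $d$ be a connected diagram in which every cycle contains a letter. Its \emph{contraction} $d^\flat$ is the connected diagram of the same genus obtained by removing the bars, each maximal path of edges and bars being replaced by one edge. If $d$ has $r$ bars, the length of $d$ exceeds that of $d^\flat$ by $r$.

\begin{defn}
The \emph{moment character} $\Phi$ is the multiplicative form given on connected diagrams by
$$
 \Phi(d):=\begin{cases}
 \varphi(d^\flat)&\text{if every cycle of $d$ contains a letter,}\\
 \zeta(d)&\text{if $d$ has no letter,}\\
 0&\text{otherwise.}
 \end{cases}
$$
The \emph{rooted cumulant} $\kappa^\bullet(d)$ is $\kappa(d^\flat)$ if $d$ is connected and has exactly one bar, this bar contains the first leg, and it is not a cycle by itself. On all other diagrams $\kappa^\bullet$ is zero.
\end{defn}

In other words, $\Phi$ evaluates a bar as the identity matrix, whose trace is exactly $N$ and does not fluctuate.

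Let us compute two examples of $\kappa\prec\Phi$ for a single letter. Write $m_\lambda$ and $\kappa_\lambda$ for the moments and cumulants of genus zero with cycle sizes $\lambda$, assuming that they depend only on $\lambda$. On the connected diagram with two cycles of size one, the only nonzero terms have both letters in the left factor. The right factor is empty or is a switch. We find
\begin{equation}\label{eq:m11}
 \kappa_{1,1}+\epsilon\,\kappa_2=m_{1,1},
\end{equation}
in agreement with \eqref{eq:MC}. Here $\epsilon=1$ in the complex case and $\epsilon=2$ in the real case. Next take, in the complex case, the diagram with cycles $(a_1a_2)(a_3)$ and first leg in $a_1$. The sets $S=\{1\}$, $\{1,3\}$ and $\{1,2,3\}$ contribute
$$
 \kappa_1m_{1,1}+(\kappa_{1,1}+\kappa_2)\,m_1+(\kappa_{2,1}+2\kappa_3),
$$
and $S=\{1,2\}$ contributes zero. The total is $\kappa_{2,1}+2\kappa_3+2\kappa_1\kappa_{1,1}+2\kappa_1\kappa_2$, which is $m_{2,1}$. The general result is as follows.

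\begin{thm}\label{thm:main}
Let $\varphi$ be a distribution, complex or real, with moment character $\Phi$ and free cumulants $\kappa$. The unique solution of
$$
 \Phi=e+\hat\kappa\prec\Phi
$$
on $\cH$ is the infinitesimal character $\hat\kappa=\kappa+\kappa^\bullet+\omega$. Conversely, for every bar-free form $\kappa$ supported on connected diagrams, $\exp^\prec(\kappa+\kappa^\bullet+\omega)$ is the moment character of a unique distribution.
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{eq:factor}
 \Phi=\cK*\zeta .
\end{equation}
Both sides are multiplicative, so let $d=(w,x)$ be connected, with $x:\ma\to\mb$. Then $(\cK*\zeta)(d)$ is the sum of $\cK(w,y)$ over the arrows $y:\ma\to\mn$ in which all bars of $d$ are idle, and such that $y\langle\mn,\mb\rangle=x$.

If $d$ has no letter, $y$ is the identity and the sum is $\zeta(d)$. Suppose that $d$ has a letter, and also a cycle without letters. This cycle is a block of $\langle\mn,\mb\rangle$ and is idle in $y$. It is therefore a block of the composite, which cannot be connected, and the sum is empty.

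Suppose finally that every cycle contains a letter, and let $r$ be the number of bars. Write $d^\flat=(w,x^\flat)$, with edges $\mb^\flat$. Erasing the idle bars is a bijection $y\mapsto y^\flat$ onto the set of all arrows with source $E$. Let $\mn^\flat$ be the target of $y^\flat$. Every cycle of $\mn\cup\mb$ contains a leg of a letter, since otherwise it would be a cycle of $d$ without letters. Contraction thus identifies the cycles of $\mn\cup\mb$ with those of $\mn^\flat\cup\mb^\flat$. Hence $y\langle\mn,\mb\rangle$ is connected if and only if $y^\flat\langle\mn^\flat,\mb^\flat\rangle$ is, and their lengths differ by $r$, as do those of $x$ and $x^\flat$. A connected arrow is determined by its source, target and length. So the sum is the right-hand side of \eqref{eq:MC} for $d^\flat$, which is $\varphi(d^\flat)$. This proves \eqref{eq:factor}.

By Lemmas \ref{lem:kernel} and \ref{lem:zeta}, it remains to show that
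$$
 (\cK\succ\omega)(d)=\omega(d)+\kappa^\bullet(d)\qquad\text{for connected $d$.}
$$
Consider a nonzero term $x=yz$ of the left-hand side, through a matching $\mn$. The left factor has all the letters and no bar. The right factor is a switch and owns the first leg $p$. So $p$ belongs to a bar $\{p,p'\}$ of $d$, which is idle in $y$. The switch replaces this bar and another pair $\{q,q'\}$ of $\mn$ by two edges $\{p,q\}$ and $\{p',q'\}$. There are two possibilities.

If $\{q,q'\}$ is a bar of $d$, it is idle in $y$, and the four legs form a block of $x$. Then $d$ is itself a switch, and the term is $\omega(d)$.

Otherwise $q$ and $q'$ are legs of letters. Any further bar of $d$ would be idle in both $y$ and $z$, so $\{p,p'\}$ is the only bar, and it is not a cycle by itself. The edges of the left factor are those of $d^\flat$. The switch meets only one block of the left factor, which is therefore connected, and $\ell(y)=\ell(x)-1$. Hence the left factor is $d^\flat$, and the term is $\kappa(d^\flat)$. Conversely, every diagram on which $\kappa^\bullet$ is defined by contraction has exactly one such factorization, with $q=\mb p$ and $q'=\mb p'$. This proves the formula for $\hat\kappa$.

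The last assertion follows because \eqref{eq:MC} is a bijection.
\end{proof}

\section{The double bar construction}
\label{sect:first}

Let $T(A)=\bigoplus_{n>0}A^{\otimes n}$, and write $w_1|\cdots|w_r$ for the elements of the unital tensor algebra $\overline T(T(A))$. The coproduct of \cite{EP} is multiplicative and is given on words by
\begin{equation}\label{eq:EPcoproduct}
 \Delta(a_1\cdots a_n)=\sum_{S\subseteq[n]}a_S\otimes a_{J_1}|\cdots|a_{J_t},
\end{equation}
where $J_1,\ldots,J_t$ are the maximal intervals of $[n]-S$. Its left half $\Delta^+_\prec$ consists of the terms with $1\in S$. We explain how this structure is contained in ours.

Let $\mathcal J\subset\cH$ be the ideal spanned by the diagrams having a block without bars. Let $U$ be such a block of $d$, and take a term of $\Delta(d)$. If the left factor receives a letter of $U$, the block of this letter in the left factor has no bar. If it receives none, $U$ is a block of the right factor. So every term has a factor in $\mathcal J$, and $\cH':=\cH/\mathcal J$ is an unshuffle Hopf algebra. Let $\Phi'$ be the multiplicative form that agrees with $\Phi$ on connected diagrams with a bar, and vanishes on $\mathcal J$. It is a character of $\cH'$.

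For a word $w=a_1\cdots a_n$, let $[w]$ be the connected diagram of genus zero on the legs $0,\ldots,2n+1$ with the bar $\{0,2n+1\}$, the letter $a_i$ on $\{2i-1,2i\}$, and the edges $\{2i,2i+1\}$. In the complex case the even legs are positive.

\begin{thm}\label{thm:first}
The map $w_1|\cdots|w_r\mapsto[w_1]\cdots[w_r]$ embeds $\overline T(T(A))$ into $\cH'$ as an unshuffle Hopf algebra. The form $\log^\prec\Phi'$ is equal to $\kappa^\bullet+\omega$ on all diagrams whose first leg belongs to a bar. On $\overline T(T(A))$, the character $\Phi'$ is the multiplicative extension of $\phi(w):=\varphi([w]^\flat)$, and $\log^\prec\Phi'$ is the infinitesimal character of the first order free cumulants of $\phi$.
\end{thm}

\begin{proof}
The map is an injective morphism of algebras. The surface of $[w]$ is a disc with the legs in order on its boundary. In a factorization of its arrow through $\mn$, the glued surface is connected, with one boundary circle and $\chi=1$, so it is again a disc. The pairs of $\mn$ are then disjoint chords, and the blocks of the two factors are the regions they cut out. Thus factorizations correspond bijectively to non-crossing matchings $\mn$ of the legs. These pair legs of opposite parities, so they are allowed in both cases.

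The left factor survives in $\cH'$ only if all its letters lie in the region adjacent to the bar. Let $S=\{s_1<\cdots<s_j\}$ be their indices, and put $s_0=0$ and $s_{j+1}=n+1$. The chords are then $\{2s_i,2s_{i+1}-1\}$ for $0\le i\le j$, and $\{2s-1,2s\}$ for $s\notin S$. The left factor is $[a_S]$, or $\un$ if $S$ is empty. The right factor has one block on each interval of legs $2s_i,\ldots,2s_{i+1}-1$. This block is an idle bar if $s_{i+1}=s_i+1$, and is $[a_{s_i+1}\cdots a_{s_{i+1}-1}]$ otherwise. We obtain \eqref{eq:EPcoproduct}. The left factor owns the leg $0$ exactly when this leg is idle on the right, that is, when $1\in S$. So the half-coproducts agree on words, and by \eqref{eq:compat} everywhere.

Let $\mathcal M$ be the bar-free multiplicative extension of $\varphi$, so that $\log^\prec\mathcal M=\varphi$. A right factor without bars is a union of blocks, whence $\Phi=\Phi'*\mathcal M$. By Lemma~\ref{lem:cocycle},
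$$
 \log^\prec\Phi'=\kappa+\kappa^\bullet+\omega-\Phi'\succ\varphi\prec\Phi'^{-1}.
$$
In the last term the first leg is owned by the factor on which $\varphi$ is evaluated. So this term, like $\kappa$, vanishes when the first leg belongs to a bar.

In particular $\log^\prec\Phi'([w])=\kappa([w]^\flat)$. The surface of $[w]^\flat$ is also a disc, and its factorizations correspond to the non-crossing matchings of its $2n$ legs. Grouping the letters by regions identifies these with the non-crossing partitions of $[n]$. Relation \eqref{eq:MC} becomes
$$
 \phi(w)=\sum_{\pi\in NC(n)}\ \prod_{P\in\pi}\kappa([a_P]^\flat),
$$
which is Speicher's definition of free cumulants.
\end{proof}

Every linear form $\phi$ on $T(A)$ arises in this way, so Theorems \ref{thm:main} and \ref{thm:first} contain the main theorem of \cite{EP}. By \cite{EP2}, the right half-shuffle logarithm and the convolution logarithm of $\Phi'$ restrict on $\overline T(T(A))$ to the Boolean and the monotone cumulants. They extend these two families to all orders and genera. We do not claim that the extensions come from notions of independence.

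\section{Other moment-cumulant relations}
\label{sect:converse}

One may replace $\zeta$ in \eqref{eq:factor} by another function and ask whether an equation like \eqref{eq:intro} survives. Call \emph{kernel} a letter-free multiplicative form $\xi$ whose value on a connected diagram depends only on the list $\lambda$ of its cycle sizes and on its genus $h$. Every kernel defines a moment-cumulant relation, namely $\varphi=\cK*\xi$ on connected diagrams without bars. We encode $\xi$ by the series
$$
 \xi_\lambda:=\sum_{h\ge0}\xi(\lambda,h)\,\hbar^{\ell(\lambda,h)}\in k[[\hbar]],
$$
where $\ell(\lambda,h)$ is the length, and where the idle bar contributes $\xi((1),0)=1$. For instance $\zeta_{(m)}=\hbar^{m-1}$, and the other $\zeta_\lambda$ vanish.

\begin{thm}\label{thm:converse}
Let $\xi$ be a kernel, complex or real. The map $\kappa\mapsto\log^\prec(\cK*\xi)$ is affine if and only if, for some $v\in1+\hbar k[[\hbar]]$, one of the following holds.
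\begin{enumerate}
\item There is $u\in\hbar k[[\hbar]]$ such that $\xi_{(m)}=v\,u^{m-1}$ for all $m\geq1$, and the other $\xi_\lambda$ vanish.
\item There is $u'\in\hbar^2k[[\hbar]]$ such that $\xi_{(1^m)}=(m-1)!\,v\,u'^{\,m-1}$ for all $m\geq1$, and the other $\xi_\lambda$ vanish.
\end{enumerate}
In particular, if this map is affine and $\xi$ takes the value $1$ on switches, then $\xi=\zeta$ in genus zero.
\end{thm}

\begin{proof}
The form $\nu=\log^\prec\xi$ is letter-free and supported on connected diagrams. We claim that the map is affine if and only if $\nu$ vanishes on diagrams with three bars or more. By Lemma~\ref{lem:kernel} we have to study $(\cK\succ\nu)(d)$ for connected $d$.

Suppose that $\nu$ is supported on diagrams with at most two bars. In a nonzero term, one bar of the right factor contains the first leg and is idle on the left. Since $d$ is connected, every block of the left factor must contain the other bar. So the left factor has at most one block, and the term is constant or linear in $\kappa$.

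Suppose instead that $\nu(z)\ne0$, where $z$ has $n\ge3$ bars. Choose a letter $a$ and a linear form $\theta$ on $A$ with $\theta(a)=1$. Let $\kappa$ be $t\theta$ on the diagrams consisting of one idle pair, and zero elsewhere. Let $d$ be obtained from $z$ by placing $a$ on every bar except that of the first leg. Then $(\cK\succ\nu)(d)=t^{n-1}\nu(z)$, which is not affine in $t$. The claim is proved.

Now let $\nu$ be any letter-free form supported on connected diagrams with at most two bars. We write out the equation $\xi=\nu\prec\xi$ on a connected arrow $x:\ma\to\mb$ with $m$ bars, cycle sizes $\lambda$ and first leg $p$. For $m=1$ it says that $\nu=\xi$ on these diagrams. Put $v=\xi_{(1)}$.

Let $m\ge2$. In each term the pair $\{p,\mb p\}$ is idle on the right. By connectedness the left factor has two bars, one of which contains $p$, and the remaining $m-1$ pairs form a single block of the right arrow. We multiply by $\hbar^{\ell(x)}$ and sum over the genus. For $m=2$ the equation says that the series of $\nu$ is
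$$
 u:=\xi_{(2)}/v\ \text{ on one cycle of size two},\qquad
 u':=\xi_{(1,1)}/v\ \text{ on two cycles of size one}.
$$
For general $m\geq 2$ there are two cases. If $\ma p\ne\mb p$, the intermediate matching is given by \eqref{eq:switch}. If $\ma p=\mb p$, it is $\ma$, and the second bar of the left factor can be chosen in $m-1$ ways. Let $\lambda'$ be obtained from $\lambda$ by lowering the size of the cycle of $p$ by one, a size zero being deleted. The equation becomes
\begin{equation}\label{eq:rec}
 \xi_\lambda=\begin{cases}
 u\,\xi_{\lambda'}&\text{if the cycle of $p$ has size at least two,}\\
 (m-1)\,u'\,\xi_{\lambda'}&\text{if it has size one.}
 \end{cases}
\end{equation}
By Proposition~\ref{prop:char}, the map is therefore affine if and only if \eqref{eq:rec} holds for all $\lambda$ and all choices of the cycle of $p$.

For $\lambda=(2,1)$ the two choices give $uu'v=2uu'v$. Hence $u'=0$ or $u=0$, and induction on $m$ yields (1) or (2) respectively. Conversely, both families satisfy \eqref{eq:rec}.

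Finally, if $\xi$ is $1$ on switches, then $u=\hbar+O(\hbar^2)$. We are in case (1), and the coefficient of $\hbar^{m-1}$ in $\xi_{(m)}$ is $1$.
\end{proof}

The kernels in (1) are obtained from $\zeta$ by changing the parameter $\hbar$ and rescaling the variables. Those in (2) never change the edges of a diagram. In the complex case, the higher order relation of \cite{CMSS} is thus forced, among convolution kernels, by Speicher's first order relation and the half-shuffle equation.

\section{Exponentials and cumulants}
\label{sect:exp}

The convolution of bar-free forms just distributes the blocks of a diagram among the factors. These forms make up a commutative shuffle algebra, as in the treatment of classical cumulants in \cite[Sect.~7]{EP}, and $\cK=\exp^*(\kappa)$ is an ordinary exponential. By \eqref{eq:factor} and Lemma~\ref{lem:zeta},
$$
 \Phi=\exp^*(\kappa)*\exp^\prec(\omega).
$$
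At all orders, a free moment character is therefore the product of a classical exponential and of one universal half-shuffle exponential. It is also a single ordinary exponential, $\Phi=\exp^*(\Omega'(\hat\kappa))$, where $\Omega'$ is the pre-Lie Magnus expansion recalled in \cite[Sect.~8]{EP}.

The term $\omega$ does not depend on the distribution, and it vanishes on $\overline T(T(A))$. We show that no other choice of Hopf algebra can remove it. Fix a nonzero letter $a$, and let $m_{1,1}$ and $\kappa_{1,1}$ refer to this letter, as in \eqref{eq:m11}.

\begin{prop}\label{prop:nogo}
Let $\overline C$ be any counital unshuffle coalgebra. Suppose that to each distribution $\varphi$ are attached linear forms $\Phi_\varphi$ and $\hat\kappa_\varphi$ on $\overline C$, with $\hat\kappa_\varphi(\un)=0$ and
$$
 \Phi_\varphi=e+\hat\kappa_\varphi\prec\Phi_\varphi,
$$
and that the values of $\Phi_{t\varphi}$ and $\hat\kappa_{t\varphi}$ are polynomial in $t$. Suppose that some $d\in C$ satisfies $\Phi_\varphi(d)=m_{1,1}$ and $\hat\kappa_\varphi(d)=\kappa_{1,1}$ for all $\varphi$. Then $\hat\kappa_0\ne0$ and $\Phi_0\ne e$.
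\end{prop}

\begin{proof}
The conditions $\hat\kappa_0=0$ and $\Phi_0=e$ are equivalent. If they hold, $\hat\kappa_{t\varphi}$ and $\Phi_{t\varphi}-e$ are both $O(t)$, so that
$$
 \Phi_{t\varphi}-e-\hat\kappa_{t\varphi}=\hat\kappa_{t\varphi}\prec(\Phi_{t\varphi}-e)=O(t^2).
$$
Choose a linear form $\theta$ with $\theta(a)=1$, and let $\varphi$ be the product of the values of $\theta$ on the letters, for every connected diagram without bars. For $t\varphi$ we have $\kappa_2=t-t^2$. By \eqref{eq:m11}, the value of the left-hand side on $d$ is $\epsilon(t-t^2)$, a contradiction.
\end{proof}

The proof uses only tracial distributions. It also shows that, under these hypotheses, $\Phi_\varphi$ cannot be a character of an algebra generated by elements on which it returns moments, since $\Phi_0$ would then be $e$. Some auxiliary generators, such as our diagrams without letters, are needed.

The obstruction disappears if we ask only that the logarithm be linear in the cumulants. Write $\varphi\boxplus\varphi'$ for the distribution whose free cumulants, of all orders and genera, are the sums of those of $\varphi$ and $\varphi'$.

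\begin{cor}\label{cor:psi}
The character $\Psi_\varphi:=\zeta^{-1}*\Phi$ agrees with $\Phi$ on all diagrams with at most one bar, and it solves
$$
 \Psi_\varphi=e+\tilde\kappa\prec\Psi_\varphi,\qquad
 \tilde\kappa:=\zeta^{-1}\succ(\kappa+\kappa^\bullet)\prec\zeta .
$$
The map $\kappa\mapsto\tilde\kappa$ is linear and injective. In particular,
$$
 \Psi_{\varphi\boxplus\varphi'}=\exp^\prec\bigl(\log^\prec\Psi_\varphi+\log^\prec\Psi_{\varphi'}\bigr).
$$
\end{cor}

\begin{proof}
The diagrams with no letter and at most one bar span a subcoalgebra on which $\zeta=e$, hence also $\zeta^{-1}=e$. The form $\zeta^{-1}$ is letter-free, and the bars of a left factor are bars of the diagram. This gives the first assertion. Lemma~\ref{lem:cocycle}, applied to $\Phi=\zeta*\Psi_\varphi$, together with Lemma~\ref{lem:zeta} and Theorem~\ref{thm:main}, yields
$$
 \kappa+\kappa^\bullet+\omega=\omega+\zeta\succ(\log^\prec\Psi_\varphi)\prec\zeta^{-1}.
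$$
The linear map $f\mapsto\zeta\succ f\prec\zeta^{-1}$ has the inverse $f\mapsto\zeta^{-1}\succ f\prec\zeta$, and the remaining assertions follow.
\end{proof}

The last formula is the group law by which first order free convolution is expressed in \cite{EP3}. It now holds at every order and in every genus.

\end{document}
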